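\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\dv}{\operatorname{div}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ini}{\mathrm{in}}

\begin{document}
\title{A short proof of the vanishing viscosity limit\\ for the FENE dumbbell model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hrule

\begin{abstract}
Z. Luo, W. Luo and Z. Yin proved that the FENE dumbbell model is locally well-posed in Besov spaces, uniformly in the viscosity, and that its solutions converge in the topology of the data as the viscosity vanishes. We give a short, self-contained proof of their full theorem. Existence, uniqueness, higher regularity, continuous dependence and the inviscid limit are all deduced from one inequality for the dyadic blocks of the difference of two solutions. The proof uses no Besov theory of transport equations, no separate pressure estimate and no smoothing of the data. We also recover the convergence rates in $L^p$.
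\end{abstract}

\tableofcontents

\section{Introduction}

The finitely extensible nonlinear elastic (FENE) dumbbell model describes a dilute polymer solution by the system
\begin{equation}\label{fene}
\left\{
\begin{array}{l}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla P=\frac{1-\epsilon}{Re}\dv\tau,\qquad \dv u=0,\\[1ex]
\partial_t\psi+u\cdot\nabla\psi=\dv_R\big[-\sigma(u)R\,\psi+\frac12\psi_\infty\nabla_R\frac{\psi}{\psi_\infty}\big],\\[1ex]
\tau=\epsilon\int_B(R\otimes\nabla_R\mathcal U)\,\psi\,dR,\\[1ex]
(u,\psi)|_{t=0}=(u_{\ini},\psi_{\ini}),\qquad \psi_\infty\nabla_R\frac{\psi}{\psi_\infty}\cdot\mathbf n=0\ \text{ on }\partial B.
\end{array}
\right.
\end{equation}
The unknowns are the velocity $u(t,x)$, the pressure $P(t,x)$ and the density $\psi(t,x,R)$ of polymers at $x\in\RR^d$ with elongation $R$ in the unit ball $B\subset\RR^d$. The spring potential is $\mathcal U=-k\log(1-|R|^2)$, and $\psi_\infty$ is the probability density proportional to $(1-|R|^2)^k$. The drag $\sigma(u)$ is $\nabla u$ or its antisymmetric part. Finally, $\epsilon\in(0,1)$ is the viscosity ratio and $\nu=\epsilon/Re\in[0,1]$.

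Let $\PP$ be the Leray projector, and put
\[
g=\frac{\psi}{\psi_\infty},\quad d\mu=\psi_\infty dR,\quad \dv_\mu G=\frac{\dv_R(\psi_\infty G)}{\psi_\infty},\quad L=\tfrac12\dv_\mu\nabla_R,\quad \mathcal Tg=\int_B(R\otimes\nabla_R\mathcal U)\,g\,d\mu.
\]
Then \eqref{fene} is the case $\alpha=(1-\epsilon)\nu$, $\eta=0$ of
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\partial_tu+\PP(u\cdot\nabla u)=\nu\Delta u+\alpha\,\PP\dv\mathcal Tg,\qquad\dv u=0,\\[1ex]
\partial_tg+\dv(ug)+\dv_\mu(\sigma(u)R\,g)=\eta\Delta g+Lg.
\end{array}
\right.
\end{equation}
In particular, for $\nu=0$ it consists of the Euler equations and a Fokker--Planck equation driven by them. We study \eqref{sys} for all parameters $\lambda=(\nu,\alpha,\eta)$ with $0\le\alpha\le\nu\le2$ and $0\le\eta\le1$. The term $\eta\Delta g$ is the centre-of-mass diffusion considered, for instance, by J. W. Barrett and E. S\"uli \cite{BS}. Here it only serves to construct solutions.

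Local solutions of dumbbell models were constructed by M. Renardy \cite{Renardy}, by B. Jourdain, T. Leli\`evre and C. Le Bris \cite{JLL}, and by H. Zhang and P. Zhang \cite{ZZ}. N. Masmoudi treated all $k>0$, first for strong solutions \cite{M08} and then for global weak solutions \cite{M13}. The theory in Besov spaces is due to W. Luo and Z. Yin \cite{LY}.

For the Navier--Stokes equations in the whole space, the inviscid limit of strong solutions goes back to H. Swann \cite{Swann} and T. Kato \cite{Kato}. Convergence in the space of the data was proved by N. Masmoudi \cite{M07} for Sobolev spaces and by Z. Guo, J. Li and Z. Yin \cite{GLY} for Besov spaces. The corresponding result for \eqref{fene}, Theorem \ref{th1} below, is due to Z. Luo, W. Luo and Z. Yin \cite{LLY}, and theirs is the only proof we know. It draws on the Besov theory of transport-diffusion equations, on product laws, on a pressure estimate and on several commutator estimates. Solutions are obtained by iterating linear problems with variable coefficients, and their continuity in time is checked separately. The method of J. Bona and R. Smith \cite{BoS} then requires further difference estimates, at two levels of regularity, for solutions with smoothed data.

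Our proof has a single nonlinear a priori estimate, Proposition \ref{key}. It rests on three observations.
\begin{itemize}
\item The stress, the drag and a change of viscosity all give terms in divergence form, and the same $L^p$ energy inequality absorbs them all. Changing $\nu$ to $\bar\nu$ then costs a factor $|\nu-\bar\nu|^{1/2}$ and one derivative. The transport term costs one derivative anyway, so the data need not be smoothed.
\item If $\nabla u$ and $g$ are measured together and $\PP$ is kept inside the commutator, all the nonlinear remainders obey the same bound. This includes the pressure.
\item One family of truncated weights gives the uniform bound, the higher regularity and the smallness of the high frequencies.
\end{itemize}
The outcome is the stability estimate \eqref{strong}. Letting $\eta\to0$ in it gives existence, varying the data gives continuous dependence, and letting $\nu\to0$ gives the inviscid limit.

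Several ideas are borrowed. From \cite{LLY} we keep the function spaces, the estimate of differences with one derivative less, and the use of viscous smoothing to compensate for the low regularity of the stress. The $L^p$ estimates for the Fokker--Planck equation and the stress follow \cite{M08,LY}. Inequality \eqref{poincare} is due to R. Danchin \cite{Danchin} and F. Planchon \cite{Planchon}, and the proof we include is not new. Lemma \ref{nonlinear} rearranges J.-M. Bony's decomposition and the usual commutator argument, see \cite[Chapter 2]{BCD}. Constructing solutions by vanishing viscosity is classical \cite{Kato}. Controlling high frequencies by weights is a form of the frequency envelope method of T. Tao \cite{Tao} and of H. Koch and N. Tzvetkov \cite{KT}. Z. Guo, M. Yang and Z. Zhang \cite{GYZ} applied that method to compressible fluids through weighted Besov spaces. T. Alazard, N. Burq, M. Ifrim, D. Tataru and C. Zuily \cite{ABITZ} turned it into an abstract continuity theorem for flows that satisfy tame and weak Lipschitz estimates. We do not use the results of these last two papers.

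Section 2 fixes the notation and states the theorems. Section 3 estimates the nonlinear terms, and Section 4 proves the a priori estimates. Theorem \ref{th1} is deduced in Sections 5 and 6, and the convergence rates in Section 7.

\section{Notations and main results}

Throughout the paper we assume that
\begin{equation}\label{hyp}
d\ge2,\qquad 2\le p,r<\infty,\qquad \rho:=s-1>\max\Big\{\frac12,\frac dp\Big\},\qquad k(p-1)>1.
\end{equation}
Constants, including those implied by $\lesssim$, may depend on $d,p,r,s,k$. Any other dependence is indicated. The symbols $\nabla$, $\dv$, $\Delta$ and the word ``spectrum'' refer to the variable $x$. We write $C_T(E)=C([0,T];E)$, and $\|\cdot\|$ is the norm of $L^p=L^p(\RR^d\times B,dx\,d\mu)$. For a function of $x$ alone this is the norm of $L^p(\RR^d)$.

Let $\Delta_j$, $j\ge-1$, be the nonhomogeneous dyadic blocks of \cite{BCD}. Their symbols are supported in
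\[
\mathcal C_{-1}=\{|\xi|\le\tfrac43\},\qquad \mathcal C_j=\{\tfrac342^j\le|\xi|\le\tfrac832^j\}\quad(j\ge0),
\]
and for $j\ge0$ they are dilates of one smooth function. We put $f_j=\Delta_jf$ and $S_j=\sum_{-1\le l<j}\Delta_l$, so that $S_{-1}=0$. With $g=\psi/\psi_\infty$, the norms of \cite{LLY} are
\[
\|u\|_{B^s_{p,r}}=\big\|2^{js}\|u_j\|\big\|_{\ell^r},\qquad
\|\psi\|_{B^s_{p,r}(\mathcal L^p)}=\big\|2^{js}\|g_j\|\big\|_{\ell^r},\qquad
\|\psi\|_{\tilde E^s_{p,r}(T)}=\big\|2^{js}D_T(g_j)\big\|_{\ell^r},
\]
where
\[
D_T(f)^p=\int_0^T\!\!\iint\big|\nabla_R|f|^{p/2}\big|^2dx\,d\mu\,dt=\frac{p^2}4\int_0^T\!\!\iint|f|^{p-2}|\nabla_Rf|^2dx\,d\mu\,dt.
\]
The norms of $\tilde L^\infty_T(B^s_{p,r})$ and $\tilde L^\infty_T(B^s_{p,r}(\mathcal L^p))$ are obtained by taking the supremum over $[0,T]$ inside the $\ell^r$ norm.

We identify $(u,\psi)$ with $U=(u,g)$. The first component of a pair never depends on $R$, and we set
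\[
|U|_j=2^j\|u\|+\|g\|.
\]
The \emph{profile} of $U$ is the sequence $a_j=|U_j|_j$. If $U$ depends on time, its profile is $a_j(t)=\sup_{[0,t]}|U_j|_j$. Let $X^s$ be the space of pairs in $B^s_{p,r}\times B^{s-1}_{p,r}(\mathcal L^p)$ with $\dv u=0$. Let $X^s_T$ be the space of $U\in C_T(X^s)$ that belong to $\tilde L^\infty_T(B^s_{p,r})\times\tilde L^\infty_T(B^{s-1}_{p,r}(\mathcal L^p))$. These are Banach spaces for the norms
\[
\|U\|_{X^s}=\big\|2^{j(s-1)}a_j\big\|_{\ell^r},\qquad \|U\|_{X^s_T}=\big\|2^{j(s-1)}a_j(T)\big\|_{\ell^r},
\]
each of which lies between the sum of the norms of the two components and half that sum.

The boundary condition has its usual variational meaning, that the flux through $\partial B$ vanishes (see \cite{M08}). Let $H^1_\mu=\{\phi\in L^2(\mu):\nabla_R\phi\in L^2(\mu)\}$. For $G\in L^2(\mu)$, $\dv_\mu G$ is the functional $\phi\mapsto-\int G\cdot\nabla_R\phi\,d\mu$ on $H^1_\mu$. Then $L$ is self-adjoint and nonpositive in $L^2(\mu)$, with domain $\{\phi\in H^1_\mu:L\phi\in L^2(\mu)\}$, and $L1=0$. An equation containing $Lg$ is required to hold in distributions in $(t,x)$ after testing against each $\phi$ in this domain, with $\langle Lg,\phi\rangle=\int gL\phi\,d\mu$. This notion includes variational solutions and presupposes no regularity in $R$.

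\begin{theo}\label{th1}
Assume \eqref{hyp}, let $K>0$ and put $B_K=\{U\in X^s:\|U\|_{X^s}\le K\}$. There is $T=T_K>0$ such that, for all $\nu\in[0,1]$ and $U_{\ini}\in B_K$, system \eqref{fene} has a unique solution
\[
\mathcal S^\nu(U_{\ini})=(u^\nu,\psi^\nu)\in C_T(B^s_{p,r})\times C_T(B^{s-1}_{p,r}(\mathcal L^p)).
\]
It has the following properties.

(1) (Uniform bounds.) For all $\nu\in[0,1]$,
\[
\|\mathcal S^\nu(U_{\ini})\|_{X^s_T}+\|\psi^\nu\|_{\tilde E^{s-1}_{p,r}(T)}\le C_K.
\]
If in addition $U_{\ini}\in X^\gamma$ with $\gamma>s$, then $\|\mathcal S^\nu(U_{\ini})\|_{X^\gamma_T}\le C_{K,\gamma}\|U_{\ini}\|_{X^\gamma}$.

(2) (Continuous dependence, uniformly in $\nu$.) As $\bar U_{\ini}\in B_K$ tends to $U_{\ini}$ in $X^s$,
\[
\sup_{\nu\in[0,1]}\|\mathcal S^\nu(U_{\ini})-\mathcal S^\nu(\bar U_{\ini})\|_{X^s_T}\to0.
\]

(3) (Inviscid limit.) As $\nu\to0$, $\ \|\mathcal S^\nu(U_{\ini})-\mathcal S^0(U_{\ini})\|_{X^s_T}\to0$.
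\end{theo}

\begin{rema}
This is the main theorem of \cite{LLY}. The condition $p\le r$, used there for the bound in $\tilde E^{s-1}_{p,r}(T)$, is not needed. All the statements are also uniform in $\epsilon$, which may therefore vary with $\nu$.
\end{rema}

\begin{theo}\label{th2}
In the setting of Theorem \ref{th1}, for $0<\nu\le1$ and $t\in[0,T]$,
\[
\|u^\nu-u^0\|\le C_K\,\nu^{\frac12}\Theta(\nu),\qquad \Big\|\frac{\psi^\nu-\psi^0}{\psi_\infty}\Big\|\le C_K\,\Theta(\nu),\qquad
\Theta(\nu)=\begin{cases}\nu^{\frac12},&s>2,\\ \nu^{\frac12}(1+|\log\nu|),&s=2,\\ \nu^{\frac{s-1}2},&s<2.\end{cases}
\]
\end{theo}

\begin{rema}
For $s\ne2$ these are the rates in the second theorem of \cite{LLY}. For $s=2$, the loss of a small power of $\nu$ there is replaced by a logarithm.
\end{rema}

\section{Preliminaries}

We quote three textbook facts.

\smallskip\noindent
(F1) \emph{Bernstein's inequalities} \cite[Lemmas 2.1 and 2.2]{BCD}. Let $f=f(x)$ have spectrum in $\mathcal C_j$, and let $1\le q\le\bar q\le\infty$. Then $\|f\|_{L^{\bar q}}\lesssim2^{jd(1/q-1/\bar q)}\|f\|_{L^q}$ and $\|\nabla f\|_{L^q}\lesssim2^j\|f\|_{L^q}$. If $j\ge0$, then also $\|\nabla\Delta^{-1}f\|_{L^q}\lesssim2^{-j}\|f\|_{L^q}$.

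\smallskip\noindent
(F2) The operators $\Delta_j$ and $S_j$ are uniformly bounded on every $L^q(\RR^d)$, and $\PP$ is bounded on $L^p(\RR^d)$.

\smallskip\noindent
(F3) \emph{J.-L. Lions' theorem} \cite[Theorem 10.9]{Brezis}, applied to $L$. For $f_{\ini}\in L^2(\mu)$ and $\ell\in L^2(0,T;(H^1_\mu)')$, there is $f\in C_T(L^2(\mu))\cap L^2(0,T;H^1_\mu)$ with $f(0)=f_{\ini}$ and $\partial_tf=Lf+\ell$ in $L^2(0,T;(H^1_\mu)')$.

\smallskip
For functions of $(x,R)$ we use (F1) and (F2) at fixed $R$ and then integrate in $\mu$.

The condition $k(p-1)>1$ says exactly that $(1-|R|^2)^{-1}\in L^{p/(p-1)}(\mu)$. Hence H\"older's inequality gives
\begin{equation}\label{stress}
\|\mathcal Tg\|\lesssim\|g\|.
\end{equation}

For a nonnegative sequence $(a_j)_{j\ge-1}$, real numbers $\gamma$ and $\delta\ge0$, and an integer $n\ge0$, put
\[
[a]_\gamma=\sup_j2^{j\gamma}a_j,\qquad \|a\|_*=\big\|2^{j\rho}a_j\big\|_{\ell^r},\qquad \|a\|_{\delta,n}=\big\|2^{j\rho}\min\{1,2^{\delta(j-n)}\}a_j\big\|_{\ell^r}.
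\]
Both $[a]_\rho$ and $\|a\|_{\delta,n}$ are at most $\|a\|_*=\|a\|_{0,n}$. If $\|a\|_*<\infty$, then dominated and monotone convergence give
\begin{equation}\label{limits}
\lim_{n\to\infty}\|a\|_{1,n}=0,\qquad \lim_{n\to\infty}2^{\delta n}\|a\|_{\delta,n}=\big\|2^{j(\rho+\delta)}a_j\big\|_{\ell^r}.
\end{equation}
If $a$ is the profile of $(u,g)$, then (F1) and $\rho>d/p$ give
\begin{equation}\label{embed}
\sum_j\|u_j\|_{L^\infty}\lesssim[a]_{\rho-1},\qquad \sum_j\big(\|u_j\|_{W^{1,\infty}}+\|u_j\|_{W^{1,p}}+\|g_j\|\big)\lesssim[a]_\rho.
\end{equation}

Call a triple $(j,l,m)$ \emph{admissible} if its two largest entries differ by at most $2$. We define a symmetric product of nonnegative sequences by
\[
(a\star b)_j=\sum_{l,m\,:\ (j,l,m)\text{ admissible}}2^{\frac dp\min\{j,l,m\}}a_lb_m.
\]

\begin{lemm}\label{sequences}
We have
\begin{align}
\|a\star b\|_{\delta,n}&\lesssim4^\delta\big([a]_\rho\|b\|_{\delta,n}+[b]_\rho\|a\|_{\delta,n}\big),\label{tame}\\
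[a\star b]_{\rho-1}&\lesssim[a]_\rho[b]_{\rho-1}.\label{low}
\end{align}
\end{lemm}
\begin{proof}
An admissible triple with $l\le m$ has $m\ge j-2$. Since $\sum_l2^{ld/p}a_l\lesssim[a]_\rho$, these triples contribute at most $C[a]_\rho\sum_{m\ge j-2}b_m$. For $m\ge j-2$, the weight $\omega_j=2^{j\rho}\min\{1,2^{\delta(j-n)}\}$ satisfies $\omega_j\le4^\delta2^{(j-m)\rho}\omega_m$. Young's inequality for sequences now gives the first term of \eqref{tame}. The triples with $m<l$ give the second.

For \eqref{low} we may assume $a_l\le2^{-l\rho}$ and $b_m\le2^{-m(\rho-1)}$. The triples whose smallest entry is $l$, $m$ or $j$ contribute, up to a constant, at most
\[
2^{-j(\rho-1)}\sum_l2^{l(\frac dp-\rho)},\qquad 2^{-j\rho}\sum_{m\le j}2^{m(\frac dp-\rho)}2^m,\qquad 2^{j\frac dp}\sum_{l\ge j}2^{-l(2\rho-1)}
\]
respectively. Each is $\lesssim2^{-j(\rho-1)}$, because $\rho>d/p$ and $\rho>1/2$.
\end{proof}

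We write \eqref{sys} as $\partial_tU+\mathcal N(U,U)=\mathcal A_\lambda U$. Here, for $U=(u,g)$ and a pair $V$ with first component $v$,
\[
\mathcal A_\lambda U=\big(\nu\Delta u+\alpha\PP\dv\mathcal Tg,\ \eta\Delta g+Lg\big),\qquad
\mathcal N(V,U)=\big(\PP(v\cdot\nabla u),\ \dv(vg)+\dv_\mu(\sigma(v)Rg)\big).
\]

\begin{lemm}\label{nonlinear}
Let $U,V\in X^s$ have profiles $a,b$. For every $j\ge-1$,
\[
\Delta_j\mathcal N(V,U)=S_jv\cdot\nabla U_j+H+(0,\dv_\mu G)\qquad\text{with}\qquad|H|_j+\|G\|\lesssim(b\star a)_j.
\]
The functions $H$ and $G$ are bilinear in $(V,U)$ and have spectra in $\{|\xi|\lesssim2^j\}$.
\end{lemm}
\begin{proof}
Put $E=2^{\frac dp\min\{j,l,m\}}$. If $\phi(x)$ and $f(x,R)$ have spectra in $\mathcal C_l$ and $\mathcal C_m$, then
\begin{equation}\label{product}
\|\phi f\|\lesssim2^{\frac dp\min\{l,m\}}\|\phi\|\|f\|,\qquad\|\Delta_j(\phi f)\|\lesssim E\|\phi\|\|f\|.
\end{equation}
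Indeed, by (F1) we may put the factor of lower frequency in $L^\infty_x$, or apply $\Delta_j:L^{p/2}_x\to L^p_x$ to the product. Moreover $\Delta_j(\phi f)=0$ unless $(j,l,m)$ is admissible, since $\frac34>2\cdot\frac83\cdot2^{-3}$. This proves the bound for $G=\sum_{l,m}\Delta_j(\sigma(v_l)Rg_m)$. All the expansions in this proof converge by \eqref{embed}.

Let $\Pi_j$ act on pairs as $(\PP\Delta_j,\Delta_j)$. Since $\dv u=0$, we have $\Pi_jU=U_j$. Since also $\dv v=0$,
\[
H=\sum_{l,m}H_{lm},\qquad H_{lm}=\Pi_j(v_l\cdot\nabla U_m)-\mathbf 1_{l<j}\,v_l\cdot\nabla\Pi_jU_m.
\]
The last term vanishes unless $l<j$ and $|j-m|\le1$, so only admissible triples occur. It remains to show that $|H_{lm}|_j\lesssim Eb_la_m$ for these.

If $l\ge j$, then $H_{lm}=(\PP\Delta_j(v_l\cdot\nabla u_m),\dv\Delta_j(v_lg_m))$, and \eqref{product} gives
\[
|H_{lm}|_j\lesssim2^jE\|v_l\|\big(2^m\|u_m\|+\|g_m\|\big)\le Eb_la_m.
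\]
If $l<j$, then $j\ge0$ and $m\le j+2$. Thus $\Pi_j$ is the convolution with $2^{jd}\mathcal K(2^j\cdot)$ for a fixed matrix $\mathcal K$ of Schwartz functions, and
\[
H_{lm}(x)=\int2^{jd}\mathcal K(2^jy)\big[(v_l(x-y)-v_l(x))\cdot\nabla U_m(x-y)\big]dy.
\]
As $\|v_l(\cdot-y)-v_l\|\lesssim|y|b_l$, the first inequality in \eqref{product} gives $|H_{lm}|_j\lesssim Eb_l\,2^{m-j}|U_m|_j\le4Eb_la_m$.
\end{proof}

\section{Linear problem and a priori estimates}

From now on $T\le1$. We begin with the equation in the variable $R$ alone.

\begin{lemm}\label{FP}
Let $f_{\ini}\in L^p(\mu)$ and $G,h\in L^p(0,T;L^p(\mu))$. The problem $\partial_tf=Lf+\dv_\mu G+h$, $f(0)=f_{\ini}$, has a unique solution in $C_T(L^p(\mu))$. It belongs to $L^2(0,T;H^1_\mu)$ and satisfies
\begin{gather}
\sup_{[0,T]}\int|f|^pd\mu+\int_0^T\!\!\int|f|^{p-2}|\nabla_Rf|^2d\mu\,dt\lesssim\int|f_{\ini}|^pd\mu+\int_0^T\!\!\int(|G|^p+|h|^p)\,d\mu\,dt,\label{FPbound}\\
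\frac1p\frac d{dt}\int|f|^pd\mu+(p-1)\int|f|^{p-2}\nabla_Rf\cdot\big(\tfrac12\nabla_Rf+G\big)d\mu=\int h|f|^{p-2}f\,d\mu.\label{FPid}
\end{gather}
\end{lemm}
\begin{proof}
If $f$ is a solution with zero data and sources, then $\tilde f=(1-L)^{-1}f$ solves $\partial_t\tilde f=L\tilde f$ classically in $L^2(\mu)$. Its norm cannot increase, so $f=0$. This proves uniqueness.

Now let $f$ be given by (F3). Define $\beta_n$ by $\beta_n(0)=\beta_n'(0)=0$ and $\beta_n''(y)=(p-1)\min\{|y|,n\}^{p-2}$. Since $\beta_n''$ is bounded and continuous, $\beta_n'(f)\in L^2(0,T;H^1_\mu)$. The chain rule, justified by mollifying $f$ in time, gives
\[
\frac d{dt}\int\beta_n(f)\,d\mu+\int\beta_n''(f)\nabla_Rf\cdot\big(\tfrac12\nabla_Rf+G\big)d\mu=\int h\beta_n'(f)\,d\mu.
\]
The quantities $\beta_n(y)$, $y\beta_n'(y)$ and $y^2\beta_n''(y)$ are comparable, uniformly in $n$. Distinguishing $|z|\le|y|$ from $|z|>|y|$, we find
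\[
\beta_n''(y)z^2+|\beta_n'(y)z|\lesssim\beta_n(y)+|z|^p.
\]
We use $|\nabla_Rf\cdot G|\le\frac14|\nabla_Rf|^2+|G|^2$, apply Gronwall's lemma and let $n\to\infty$. Monotone convergence gives \eqref{FPbound}. Dominated convergence then gives \eqref{FPid}, integrated between any two times. In particular $\|f(t)\|_{L^p(\mu)}$ is continuous. As $f\in C_T(L^2(\mu))$ is weakly continuous in the uniformly convex space $L^p(\mu)$, it belongs to $C_T(L^p(\mu))$.
\end{proof}

The next lemma serves for both equations, because $L$ annihilates functions that do not depend on $R$.

\begin{lemm}\label{energy}
Let $0\le\kappa\le2$ and $j\ge-1$. Let $f,v,F,G,h\in C_T(L^p)$ have spectra in a bounded set, with $v=v(t,x)$ and $\dv v=0$. If $j\ge0$, assume that the spectrum of $f$ lies in $\mathcal C_j$. Suppose that
\[
\partial_tf+v\cdot\nabla f-\kappa\Delta f-Lf=\sqrt\kappa\dv F+\dv_\mu G+h,
\]
and put $Q=\|F\|+\|G\|+\|h\|$. Then, for a constant $c>0$ and all $t\le T$,
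\[
\|f(t)\|^2\lesssim\|f(0)\|^2+\int_0^te^{-c\kappa4^j(t-t')}Q^2dt',\qquad D_t(f)^2\lesssim\|f(0)\|^2+\int_0^tQ^2dt'.
\]
\end{lemm}
\begin{proof}
Since the spectra are bounded, $v$ is bounded, and all $x$-derivatives of the given functions belong to $C_T(L^p)$ and are continuous in $(t,x)$ with values in $L^p(\mu)$. So Lemma \ref{FP} applies for each $x$, with $h+\sqrt\kappa\dv F+\kappa\Delta f-v\cdot\nabla f$ in place of $h$. By \eqref{FPbound} we may integrate \eqref{FPid} in $x$. Put
\[
Y=\|f\|^p,\qquad I=\iint|f|^{p-2}|\nabla f|^2dx\,d\mu,\qquad J=\iint|f|^{p-2}|\nabla_Rf|^2dx\,d\mu.
\]
After integration by parts in $x$ the transport term disappears, and
\[
\tfrac1pY'+(p-1)\big(\kappa I+\tfrac12J\big)=\iint|f|^{p-2}\Big(hf-(p-1)\big(\sqrt\kappa F\cdot\nabla f+G\cdot\nabla_Rf\big)\Big)dx\,d\mu.
\]
By the inequalities of Young and H\"older,
\begin{equation}\label{ode}
Y'+\tfrac12(\kappa I+J)\le CY+CY^{1-\frac2p}Q^2.
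\end{equation}

If $j\ge0$, write $f=\dv\Phi$ with $\Phi=\nabla\Delta^{-1}f$. By (F1),
\[
Y=-(p-1)\iint|f|^{p-2}\nabla f\cdot\Phi\,dx\,d\mu\lesssim I^{\frac12}\|f\|^{\frac p2-1}\|\Phi\|\lesssim2^{-j}I^{\frac12}Y^{\frac12},
\]
that is,
\begin{equation}\label{poincare}
4^jY\lesssim I.
\end{equation}
If $j=-1$, we simply have $\kappa4^jY\le Y$. In both cases \eqref{ode} gives $Y'+bY\lesssim Y^{1-2/p}Q^2$, where $b=c_1\kappa4^j-C_1$ with constants $c_1,C_1>0$. For every $\vartheta>0$ it follows that
\[
\frac d{dt}\big(e^{bt}Y+\vartheta\big)^{\frac2p}\lesssim e^{\frac2pbt}Q^2.
\]
Integrating and letting $\vartheta\to0$ proves the first estimate. For the second, integrate \eqref{ode} and use the first estimate to get $\int_0^tJ\lesssim(\|f(0)\|^2+\int_0^tQ^2)^{p/2}$.
\end{proof}

Below, $\PP$ acts on matrices column by column, so that it commutes with $\dv$. A quotient of parameters of the form $0/0$ is read as $0$.

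\begin{lemm}\label{linear}
Let $v$ and $G$ be as in Lemma \ref{energy}. Let the pairs $W=(w,\theta)$, $H=(H^1,H^2)$ and $F=(F^1,F^2)$ belong to $C_T(L^p)$ and have spectra in a bounded set, that of $W$ lying in $\mathcal C_j$. If
\[
(\partial_t+v\cdot\nabla-\mathcal A_\lambda)W=H+\big(\sqrt\nu\dv F^1,\ \sqrt\eta\dv F^2+\dv_\mu G\big),
\]
then, uniformly in $\lambda$ and $j$,
\[
\sup_{[0,t]}|W|_j^2+D_t(\theta)^2\lesssim|W(0)|_j^2+\int_0^t\big(|H|_j+|F|_j+\|G\|\big)^2dt'.
\]
\end{lemm}
\begin{proof}
Lemma \ref{energy} with $\kappa=\eta$ gives the bounds for $\theta$. We then apply it to the components of $w$, with $\kappa=\nu$ and with $F^1+\alpha\nu^{-1/2}\PP\mathcal T\theta$ in place of $F$. By \eqref{stress} and $\alpha\le\nu$, the stress contributes to $4^j\|w(t)\|^2$ at most
\[
C\int_0^t\nu4^je^{-c\nu4^j(t-t')}\|\theta\|^2dt'\lesssim\sup_{[0,t]}\|\theta\|^2,
\]
which has just been estimated.
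\end{proof}

We come to the main inequality.

\begin{prop}\label{key}
Let $U,\bar U\in C_T(X^s)$ solve \eqref{sys} with parameters $\lambda,\bar\lambda$ such that $\bar\nu\le\nu$ and $\bar\eta\le\eta$. Let $a,\bar a,z$ be the profiles of $U$, $\bar U$ and $W=U-\bar U=(w,\theta)$. Then
\begin{equation}\label{main}
z_j(t)^2+D_t(\theta_j)^2\lesssim z_j(0)^2+\int_0^t\Big(\big((a+\bar a)\star z\big)_j+2^j\bar a_j\big([z]_{\rho-1}+|\lambda-\bar\lambda|^{\frac12}\big)\Big)^2dt'.
\end{equation}
\end{prop}
\begin{proof}
We have $(\partial_t-\mathcal A_\lambda)W+\mathcal N(U,W)+\mathcal N(W,\bar U)=(\mathcal A_\lambda-\mathcal A_{\bar\lambda})\bar U$. By Lemma \ref{nonlinear},
\[
(\partial_t+S_ju\cdot\nabla-\mathcal A_\lambda)W_j=H+(0,\dv_\mu G)-S_jw\cdot\nabla\bar U_j+(\mathcal A_\lambda-\mathcal A_{\bar\lambda})\bar U_j
\]
with $|H|_j+\|G\|\lesssim((a+\bar a)\star z)_j$. By \eqref{embed}, $|S_jw\cdot\nabla\bar U_j|_j\lesssim2^j\bar a_j[z]_{\rho-1}$. The last term equals $(\sqrt\nu\dv F^1,\sqrt\eta\dv F^2)$, where
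\[
F^1=\frac{\nu-\bar\nu}{\sqrt\nu}\nabla\bar u_j+\frac{\alpha-\bar\alpha}{\sqrt\nu}\PP\mathcal T\bar g_j,\qquad F^2=\frac{\eta-\bar\eta}{\sqrt\eta}\nabla\bar g_j.
\]
Since $\bar\nu,\alpha,\bar\alpha\in[0,\nu]$ and $\bar\eta\in[0,\eta]$, the three quotients are at most $|\lambda-\bar\lambda|^{1/2}$ in absolute value. Hence $|F|_j\lesssim2^j\bar a_j|\lambda-\bar\lambda|^{1/2}$, and Lemma \ref{linear} gives \eqref{main}.
\end{proof}

\begin{prop}\label{apriori}
We keep the notation and assumptions of Proposition \ref{key}.

(i) If $U$ and $\bar U$ have norms at most $M$ in $C_T(X^s)$, then
\begin{equation}\label{weak}
[z(T)]_{\rho-1}\le C_M\big(\|W(0)\|_{X^s}+|\lambda-\bar\lambda|^{\frac12}\big).
\end{equation}

(ii) For $K>0$ there is $T_K\in(0,1]$, independent of $\lambda$, with the following property. If $T\le T_K$, $U\in X^s_T$ and $U(0)\in B_K$, then for all $\delta\ge0$ and $n\ge0$,
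\begin{equation}\label{weighted}
\|a(T)\|_{\delta,n}\le C_{K,\delta}\|a(0)\|_{\delta,n},\qquad\big\|2^{j\rho}D_T(g_j)\big\|_{\ell^r}\le C_K.
\end{equation}

(iii) If both $U$ and $\bar U$ are as in (ii), then for all $n\ge0$,
\begin{equation}\label{strong}
\|U-\bar U\|_{X^s_T}\le C_K2^n\big(\|U(0)-\bar U(0)\|_{X^s}+|\lambda-\bar\lambda|^{\frac12}\big)+C_K\|a(0)\|_{1,n}.
\end{equation}
\end{prop}
\begin{proof}
(i) The suprema in $j$ and in time commute, so $[a(T)]_\rho$ and $[\bar a(T)]_\rho$ are at most $M$, and $[z(T)]_{\rho-1}$ is finite. Multiply \eqref{main} by $4^{j(\rho-1)}$ and use \eqref{low}. This gives
\[
[z(t)]_{\rho-1}^2\lesssim\|W(0)\|_{X^s}^2+M^2\int_0^t\big([z]_{\rho-1}^2+|\lambda-\bar\lambda|\big)dt',
\]
and Gronwall's lemma applies.

(ii) Take $\bar U=0$ and $\bar\lambda=\lambda$ in \eqref{main}. The term that loses a derivative vanishes, and we get
\begin{equation}\label{one}
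a_j(t)^2+D_t(g_j)^2\lesssim a_j(0)^2+\int_0^t(a\star a)_j^2\,dt'.
\end{equation}
By Minkowski's inequality in $\ell^{r/2}$ and \eqref{tame},
\begin{equation}\label{gronwall}
\|a(t)\|_{\delta,n}^2\le C_0\|a(0)\|_{\delta,n}^2+C_016^\delta\int_0^t\|a\|_*^2\|a\|_{\delta,n}^2\,dt'.
\end{equation}
All these norms are finite, because $U\in X^s_T$. For $\delta=0$, comparison with the equation $y'=C_0y^2$ gives $\|a(t)\|_*^2\le2C_0K^2$ as long as $t\le T_K:=\min\{1,(2C_0^2K^2)^{-1}\}$. Inserting this in \eqref{gronwall} and using Gronwall's lemma proves the first bound. The second follows from \eqref{one} and \eqref{tame} with $\delta=0$.

(iii) Separating $j<n$ from $j\ge n$, we obtain
\[
\|z(T)\|_*\le2^n[z(T)]_{\rho-1}+\|a(T)\|_{1,n}+\|\bar a(T)\|_{1,n}.
\]
Now use \eqref{weak}, \eqref{weighted} and $\|\bar a(0)\|_{1,n}\le\|a(0)\|_{1,n}+\|W(0)\|_{X^s}$.
\end{proof}

\section{Local well-posedness}

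\begin{prop}\label{local}
Let $\nu\in[0,1]$, $U_{\ini}\in B_K$ and $T=T_K$. Then \eqref{fene} has a unique solution in $C_T(X^s)$. It belongs to $X^s_T$ and satisfies part (1) of Theorem \ref{th1}.
\end{prop}
\begin{proof}
\textbf{Step one. Approximate solutions.}
We first solve \eqref{sys} when $\nu,\eta>0$, in which case it is semilinear. Let $T_1\le1$, and let $U,V\in X^s_{T_1}$ have profiles $a,b$ at time $T_1$. For each $j$ consider
\[
(\partial_t-\mathcal A_\lambda)W^{(j)}=-\Delta_j\mathcal N(V,U),\qquad W^{(j)}(0)=\Delta_jU_{\ini}.
\]
On $L^p$ functions with spectrum in $\mathcal C_j$ the operator $\Delta$ is bounded. Writing the second component as $e^{\eta t\Delta}f$ therefore reduces its equation to Lemma \ref{FP}, with $x$ as a parameter. The solution operator of that lemma is linear, is bounded by \eqref{FPbound}, and acts on $(t,R)$ only. Hence $f$ has spectrum in $\mathcal C_j$ and lies in $L^p(\RR^d;C_{T_1}(L^p(\mu)))\subset C_{T_1}(L^p)$. The first component is then given by Duhamel's formula for the heat equation, and it is divergence free.

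We decompose the source by Lemma \ref{nonlinear} and write $S_jv\cdot\nabla U_j=\dv(U_j\otimes S_jv)$. Lemma \ref{linear}, with no transport term and with $F=-(\nu^{-1/2}u_j\otimes S_jv,\ \eta^{-1/2}g_jS_jv)$, gives
\[
\sup_{[0,T_1]}|W^{(j)}|_j\le C|\Delta_jU_{\ini}|_j+C_\lambda T_1^{\frac12}\big((b\star a)_j+\|b\|_*a_j\big).
\]
Since $\Delta_lW^{(j)}=0$ for $|j-l|\ge2$ and $r<\infty$, it follows from \eqref{tame} that $W=\sum_jW^{(j)}$ converges in $X^s_{T_1}$. The sum solves $(\partial_t-\mathcal A_\lambda)W=-\mathcal N(V,U)$ with $W(0)=U_{\ini}$. It has the form $W=W_{\rm lin}+\mathcal B(V,U)$, where $\mathcal B$ is bilinear and
\[
\|W_{\rm lin}\|_{X^s_{T_1}}\le C\|U_{\ini}\|_{X^s},\qquad\|\mathcal B(V,U)\|_{X^s_{T_1}}\le C_\lambda T_1^{\frac12}\|V\|_{X^s_{T_1}}\|U\|_{X^s_{T_1}}.
\]
Thus $U\mapsto W_{\rm lin}+\mathcal B(U,U)$ is a contraction of the ball of radius $2C\|U_{\ini}\|_{X^s}$, for a time $T_1$ that depends only on $\lambda$ and on a bound for $\|U_{\ini}\|_{X^s}$. Its fixed point solves \eqref{sys}. By \eqref{weighted} with $\delta=0$, the solution satisfies $\|U(t)\|_{X^s}\le C_K$ as long as $t\le T_K$. After finitely many restarts we obtain a solution in $X^s_{T_K}$.

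\smallskip
\textbf{Step two. Convergence.}
Now let $\lambda=(\nu,(1-\epsilon)\nu,0)$ with $\nu\in[0,1]$. For $i\ge1$, let $U^i\in X^s_T$ be the solution with data $U_{\ini}$ and parameters $\lambda+(\frac1i,0,\frac1i)$. If $a(0)$ is the profile of $U_{\ini}$, then \eqref{strong} gives, for every $n$,
\[
\limsup_{i,i'\to\infty}\|U^i-U^{i'}\|_{X^s_T}\le C_K\|a(0)\|_{1,n}.
\]
By \eqref{limits}, the sequence is Cauchy and has a limit $U\in X^s_T\subset C_T(X^s)$. By \eqref{embed}, $u^i\to u$ in $C_T(W^{1,\infty}\cap W^{1,p})$ and $g^i\to g$ in $C_T(L^p)$. Together with \eqref{stress}, this lets us pass to the limit in each term of the equations. Hence $U$ solves \eqref{fene}.

\smallskip
\textbf{Step three. Uniform bounds.}
Proposition \ref{apriori} (ii) applies to $U$. With $\delta=0$ it gives the bounds in $X^s_T$ and $\tilde E^{s-1}_{p,r}(T)$. For $\gamma>s$, take $\delta=\gamma-s$, multiply the first inequality of \eqref{weighted} by $2^{\delta n}$ and let $n\to\infty$. By \eqref{limits}, $\|U\|_{X^\gamma_T}\le C_{K,\gamma}\|U_{\ini}\|_{X^\gamma}$.

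\smallskip
\textbf{Step four. Uniqueness.}
For two solutions in $C_T(X^s)$ with the same data and parameters, the right-hand side of \eqref{weak} is zero. They therefore coincide.
\end{proof}

\section{Inviscid limit}

\textbf{Proof of Theorem \ref{th1}.}
By Proposition \ref{local}, only (2) and (3) remain. Let $a(0)$ be the profile of $U_{\ini}$ and let $\vartheta>0$. By \eqref{limits} we can fix $n$, depending only on $U_{\ini}$, $K$ and $\vartheta$, so that the last term of \eqref{strong} is at most $\vartheta$.

Taking $\bar\lambda=\lambda=(\nu,(1-\epsilon)\nu,0)$ in \eqref{strong}, we get for all $\nu\in[0,1]$ and $\bar U_{\ini}\in B_K$
\[
\|\mathcal S^\nu(U_{\ini})-\mathcal S^\nu(\bar U_{\ini})\|_{X^s_T}\le C_K2^n\|U_{\ini}-\bar U_{\ini}\|_{X^s}+\vartheta.
\]
Taking instead $\bar\lambda=0$ and equal data, we get
\[
\|\mathcal S^\nu(U_{\ini})-\mathcal S^0(U_{\ini})\|_{X^s_T}\le C_K2^n\sqrt{2\nu}+\vartheta.
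\]
Since $\vartheta$ is arbitrary, these two inequalities prove (2) and (3). \hfill$\Box$

\section{The rate of convergence in $L^p$}

\textbf{Proof of Theorem \ref{th2}.}
In this proof the constants may depend on $K$. Splitting the sum at $2^j\sqrt\nu=1$ shows that
\begin{equation}\label{theta}
\sum_j2^{-j\rho}\min\{1,2^j\sqrt\nu\}\lesssim\Theta(\nu).
\end{equation}
By the uniform bound and \eqref{weak}, $\|\Delta_j(g^\nu-g^0)\|\lesssim2^{-j\rho}\min\{1,2^j\sqrt\nu\}$. Summing over $j$ gives the rate for $\psi$.

Let $w=u^\nu-u^0$. The field $u^\nu\cdot\nabla w-w\cdot\nabla u^\nu$ is divergence free, so $\PP$ leaves it unchanged. Hence
\[
\partial_tw+u^\nu\cdot\nabla w-\nu\Delta w=h^0+\nu\dv\Sigma,
\]
where
\[
h^0=(\mathrm{Id}-\PP)(w\cdot\nabla u^\nu)-\PP(w\cdot\nabla u^0),\qquad\Sigma=\nabla u^0+(1-\epsilon)\PP\mathcal Tg^\nu.
\]
By \eqref{embed} and \eqref{stress}, $\|h^0\|\lesssim\|w\|$ and $\|\Sigma_j\|\lesssim2^{-j\rho}$. We write the right-hand side as $h+\sqrt\nu\dv F$, with
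\[
h=h^0+\nu\sum_{2^j\sqrt\nu\le1}\dv\Sigma_j,\qquad F=\sqrt\nu\sum_{2^j\sqrt\nu>1}\Sigma_j.
\]
By (F1) and \eqref{theta}, $\|h\|+\|F\|\lesssim\|w\|+\sqrt\nu\,\Theta(\nu)$. Apply Lemma \ref{energy} with $j=-1$, $\kappa=\nu$ and $v=S_nu^\nu$ to the components of $S_nw$. The sources are $S_nF$, $S_nh$ and the error $S_nu^\nu\cdot\nabla S_nw-S_n(u^\nu\cdot\nabla w)$, which tends to $0$ in $C_T(L^p)$ by \eqref{embed}. Letting $n\to\infty$, we obtain
\[
\|w(t)\|^2\lesssim\int_0^t\|w\|^2dt'+\nu\,\Theta(\nu)^2.
\]
Gronwall's lemma gives the rate for $u$. \hfill$\Box$

\phantomsection
\addcontentsline{toc}{section}{\refname}
\end{document}
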